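\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ls}{L^2_{\boldsymbol{\sigma}}}
\newcommand{\Hs}{H^1_{\boldsymbol{\sigma}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Boussinesq flows with large data]
{Decay and growth of weak solutions of a viscous Boussinesq system with data of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the large time behavior of weak solutions of the three-dimensional viscous Boussinesq system, with no smallness assumption on the data. If the initial temperature has integral $m$, then the $L^2$-norm of the velocity is of exact order $t^{1/4}$ when $m\ne0$, with constants depending only on $m$, and is $o(t^{1/4})$ when $m=0$. If $m=0$ and the temperature has a finite first moment, then the energy tends to zero and we compute its leading term. This answers a question of Brandolese and Schonbek. We also construct a self-similar solution for every $m$. For small $|m|$ it attracts all weak solutions with the same $m$, however large their data.
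\end{abstract}

\maketitle

\section{Introduction}

A viscous incompressible fluid that fills $\R^3$ and is driven by its own temperature variations is modelled, in the Boussinesq approximation, by
\begin{equation}\label{B}
\left\{
\begin{aligned}
&\partial_t\theta+u\cdot\nabla\theta=\Delta\theta\\
&\partial_tu+u\cdot\nabla u+\nabla p=\Delta u+\theta e_3\\
&\nabla\cdot u=0\\
&u|_{t=0}=u_0,\quad\theta|_{t=0}=\theta_0.
\end{aligned}
\right.
\qquad x\in\R^3,\ t>0.
\end{equation}
The unknowns are the velocity $u$, the pressure $p$ and the temperature $\theta$. The vector $e_3$ is $(0,0,1)$, and all physical constants equal $1$. We call the conserved quantity $m=\int\theta_0$ the \emph{mass}.

Brandolese and Schonbek \cite{BS} discovered that the energy of such a flow can grow. For $\theta_0\in L^1\cap L^2$ they constructed weak solutions with $\|u(t)\|_2\le C(1+t)^{1/4}$, and they proved the matching lower bound for small, pointwise localized strong solutions with $m\ne0$. When $m=0$ and $\int|x||\theta_0|<\infty$, they obtained weak solutions such that
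\begin{equation}\label{old}
\|\theta(t)\|_2\le C(1+t)^{-5/4},\qquad\|u(t)\|_2\to0,
\end{equation}
provided that $\|\theta_0\|_1$ is smaller than an absolute constant \cite[Theorem~2.2]{BS}. They asked whether this smallness is needed.

Weng \cite{Weng} extended the results on strong solutions to higher derivatives and to a wider class of small data, and Han and Schonbek \cite{HS} studied the half-space. The best lower bound known to us is that of Brandolese and Mouzouni \cite[Theorem~4.1]{BM}. It requires $\|u_0\|_3+\|\theta_0\|_1$ to be small, together with a weighted integrability condition on $\theta_0$ whose necessity is left open there. We know of no earlier proof of the lower bound, or of \eqref{old}, for large temperatures.

The purpose of this paper is to remove these restrictions. We prove that every weak solution with $u_0\in L^2$ and $\theta_0\in L^1\cap L^2$ satisfies
\begin{equation}\label{new}
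\frac{c\,|m|}{(1+|m|)^{3/2}}\le\liminf_{t\to\infty}\frac{\|u(t)\|_2}{t^{1/4}}
\le\limsup_{t\to\infty}\frac{\|u(t)\|_2}{t^{1/4}}\le C|m|,
\end{equation}
with absolute constants $c,C>0$. We also prove \eqref{old} for data of any size, with an asymptotic profile. In fact we obtain decay rates of the type found by Wiegner \cite{Wie} for Navier--Stokes, assuming only that $e^{t\Delta}\theta_0$ decays faster than $t^{-3/4}$ in $L^2$. Here $\theta_0$ need not be integrable.

The difficulty is that $\|\theta_0\|_1$ and the bound $\|u(t)\|_2\le Ct^{1/4}$ are invariant under the scaling of \eqref{B}. The nonlinear terms are therefore not small at large times, and a perturbative argument cannot start. We show instead that the hot and cold parts of the fluid must cancel. Any divergence-free drift obeying this bound, whatever the constant, forces zero-mean temperatures to tend to zero in $L^1$. Hence $\|\theta(t)\|_1\to|m|$, and the size of the data is forgotten.

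This cancellation rests on two classical ideas. The first is Nash's overlap estimate \cite{Nash,FS}, whose method was applied to supercritical divergence-free drifts by Qian and Xi \cite{QX}. The second is the proof of Harris' theorem by Hairer and Mattingly \cite{HM}. For the velocity we use Schonbek's Fourier splitting \cite{Sch}. As in \cite{BS,BM}, the lower bounds come from the region $|x|\gg\sqrt t$, but we use a single test function in place of an expansion.

\subsection{Notations}
We write $\|\cdot\|_p$ for the $L^p$-norm, $\|\cdot\|=\|\cdot\|_2$, and $\|f\|_{L^p_r}=\|(1+|x|)^rf\|_p$. The spaces $\Ls$ and $\Hs$ consist of the divergence-free fields in $L^2$ and $H^1$, and $\P$ is the Leray projector. The heat kernel is $g_t(x)=(4\pi t)^{-3/2}e^{-|x|^2/4t}$, and $E(x)=1/(4\pi|x|)$. We set $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$. The letters $c,C$ denote absolute positive constants, while $A$ may depend on the data and on the parameters. All may change from line to line.

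A function belongs to the \emph{energy class} if it lies in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ for all $T$ and is weakly continuous in $L^2$. A \emph{weak solution} with data $(\theta_0,u_0)\in L^2\times\Ls$ is a distributional solution of \eqref{B} in the energy class such that
\begin{equation}\label{SEI}
\|u(t)\|^2+2\int_s^t\|\nabla u\|^2\,d\tau\le\|u(s)\|^2+2\int_s^t\!\!\int\theta u_3\,dx\,d\tau
\end{equation}
for $s=0$, for almost every $s>0$, and for all $t\ge s$. Such solutions exist for all data (see Remark~\ref{exist}). Our results apply to all of them.

\subsection{Organization of the paper}
Section~\ref{s2} contains the statements. The cancellation property is proved in Section~\ref{s3}, and Section~\ref{s4} gathers estimates valid for every weak solution. Section~\ref{s5} treats general $m$, Section~\ref{s6} the zero-mean case, and Section~\ref{s7} self-similar solutions. Section~\ref{s8} includes the questions that we leave open.

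\section{Statement of the main results}\label{s2}

\subsection{Results on weak solutions}
Given a weak solution, set
\[
\ell_-=\liminf_{t\to\infty}t^{-1/4}\|u(t)\|,\qquad\ell_+=\limsup_{t\to\infty}t^{-1/4}\|u(t)\|.
\]

\begin{theorem}\label{T1}
Let $(\theta,u)$ be a weak solution with $\theta_0\in L^1\cap L^2$ and $u_0\in\Ls$, and let $m=\int\theta_0$.
\begin{enumerate}
\item[(a)] We have $\|\theta(t)\|_1\to|m|$ as $t\to\infty$, and
\begin{equation}\label{main}
c\,|m|(1+\ell_+)^{-3/2}\le\ell_-\le\ell_+\le C|m|.
\end{equation}
Moreover $\bigl|\ell_\pm-c_0|m|\bigr|\le Cm^2$, where $c_0=\sqrt{2/3}\,(8\pi)^{-3/4}$.

\item[(b)] (The case $m=0$.) If $m=0$ and $\theta_0\in L^1_1$, then for all $t\ge0$
\begin{equation}\label{dec}
\|\theta(t)\|\le A(1+t)^{-5/4},\qquad\|u(t)-e^{t\Delta}u_0\|\le A(1+t)^{-1/4},
\end{equation}
where $A$ depends only on $\|u_0\|$, $\|\theta_0\|$ and $\|\theta_0\|_{L^1_1}$. In particular $\|u(t)\|\to0$. The vector
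\[
d=\int x\,\theta_0\,dx+\int_0^\infty\!\!\int u\theta\,dx\,dt
\]
is well defined and, as $t\to\infty$,
\begin{equation}\label{prof}
\begin{split}
\|\theta(t)+d\cdot\nabla g_t\|&=o(t^{-5/4}),\\
\bigl\|u(t)-e^{t\Delta}u_0+t\,\P\bigl((d\cdot\nabla g_t)e_3\bigr)\bigr\|&=o(t^{-1/4}).
\end{split}
\end{equation}
\end{enumerate}
\end{theorem}

The bounds \eqref{dec} are a special case of the next theorem. It compares the solution with that of the linearized system,
\[
\theta^{\rm lin}(t)=e^{t\Delta}\theta_0,\qquad u^{\rm lin}(t)=e^{t\Delta}u_0+t\,e^{t\Delta}\P(\theta_0e_3).
\]

\begin{theorem}\label{T2}
Let $(\theta,u)$ be a weak solution with data in $L^2\times\Ls$. Assume that
\[
\|e^{t\Delta}\theta_0\|\le A_0(1+t)^{-\alpha}\quad(t\ge0)\qquad\text{for some }\alpha>\tfrac34,
\]
and let $\omega_\alpha(t)=1+\int_0^t(1+s)^{-\alpha}ds$. There is $A=A(\alpha,A_0,\|u_0\|)$ such that, for all $t>0$,
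\begin{equation}\label{lin}
t\,\|\theta(t)-\theta^{\rm lin}(t)\|+\|u(t)-u^{\rm lin}(t)\|\le A\,t^{-1/4}\omega_\alpha(t)^2.
\end{equation}
Consequently, with $\alpha_*=\min\{\alpha,5/4\}$,
\begin{equation}\label{wieg}
\|\theta(t)\|\le A(1+t)^{-\alpha_*},\qquad\|u(t)-e^{t\Delta}u_0\|\le A(1+t)^{1-\alpha_*}.
\end{equation}
\end{theorem}

For instance, a zero-mean $\theta_0\in L^1_r\cap L^2$ with $0<r\le1$ satisfies the hypothesis with $\alpha=\frac34+\frac r2$. Whenever $\alpha>7/8$, the energy tends to zero if and only if that of $u^{\rm lin}$ does. At $\alpha=3/4$ the linear flow is in general no longer the leading term (Remark~\ref{sharp}).

\begin{corollary}\label{C}
Let $(\theta,u)$ be as in Theorem~\ref{T1}.
\begin{enumerate}
\item[(a)] If $m\ne0$, then for all $1\le p\le\infty$ and $r\ge0$,
\begin{equation}\label{low}
\liminf_{t\to\infty}\,t^{-\frac12(r+\frac3p-1)}\|u(t)\|_{L^p_r}>0.
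\end{equation}
In the opposite direction, for $t\ge1$,
\begin{align}
\|u(t)\|_p&\le A\,t^{\frac12(\frac3p-1)}&&\text{if $1<p\le2$ and $u_0\in L^p$},\label{up1}\\
\frac1t\int_0^t\|u(s)\|_p\,ds&\le A\,t^{\frac12(\frac3p-1)}&&\text{if $2<p\le\infty$}.\label{up2}
\end{align}

\item[(b)] (The case $m=0$.) If $m=0$, $\theta_0\in L^1_1$ and $u_0\in L^{3/2}$, then
\begin{equation}\label{const}
\lim_{t\to\infty}t^{1/2}\|u(t)\|^2=\frac{2d_1^2+2d_2^2+d_3^2}{10\,(8\pi)^{3/2}}.
\end{equation}
This limit is positive whenever $\theta_0\not\equiv0$ and $\int x_3\theta_0\ge\frac12\|u_0\|^2$.
\end{enumerate}
\end{corollary}

For data in $L^2$, \eqref{low} removes both the smallness and the weighted condition from the lower bound of \cite{BM}. Part (b) gives a condition on the data alone for the rate $t^{-1/4}$ to be attained. In particular, a fluid that starts from rest, with a nontrivial temperature whose moments of order $0$ and $1$ vanish, decays at exactly this rate. No further symmetry of $\theta_0$ can make it decay faster (compare \cite[Remark~2.3]{BS}).

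\subsection{Results on self-similar solutions}
We look for solutions of the form
\begin{equation}\label{ss}
\bar\theta(x,t)=t^{-3/2}\Theta(x/\sqrt t),\qquad\bar u(x,t)=t^{-1/2}U(x/\sqrt t),
\end{equation}
with $\Theta\in L^1_1\cap H^1$ and $U\in\Hs$. They describe a point source of heat released in a fluid at rest. Small self-similar solutions of \eqref{B} are studied in \cite{KP}. Large ones were constructed for Navier--Stokes in \cite{JS}, and for a Newtonian gravitational field, which has a different scaling, in \cite{BK}.

\begin{theorem}\label{T3}
\begin{enumerate}
\item[(a)] For every $m\in\R$ the equations in \eqref{B} have a solution \eqref{ss} with $\int\Theta=m$ and $\|\Theta\|_{H^1}+\|U\|_{H^1}\le C|m|$.

\item[(b)] There is an absolute constant $m_*>0$ with the following property. If $|m|\le m_*$, this solution is unique, and every weak solution with $\theta_0\in L^1\cap L^2$ and $\int\theta_0=m$ satisfies
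\begin{equation}\label{conv}
t^{3/4}\|\theta(t)-\bar\theta(t)\|+t^{-1/4}\|u(t)-\bar u(t)\|\to0\qquad\text{as }t\to\infty.
\end{equation}
Moreover $\|u(t)\|_\infty\le Ct^{-1/2}$ for all large $t$.
\end{enumerate}
\end{theorem}

In part (b) no norm of the data is assumed to be small. By interpolation, its last assertion gives \eqref{up2} without the time average, for large $t$.

\section{The transport-diffusion equation and cancellation in $L^1$}\label{s3}

In this section $v\in L^\infty_{\rm loc}([0,\infty);\Ls)$ is a given drift, and we consider
\begin{equation}\label{TD}
\partial_tF+v\cdot\nabla F=\Delta F\quad(t>s),\qquad F(s)=f.
\end{equation}

\begin{lemma}\label{L1}
For $f\in L^2$, problem \eqref{TD} has a unique solution $F(t)=S(t,s)f$ in the energy class, and $\|F(t)\|^2+2\int_s^t\|\nabla F\|^2\le\|f\|^2$. The operators $S(t,s)$ extend to contractions of $L^1$ that preserve positivity and the integral. They satisfy $S(t,\tau)S(\tau,s)=S(t,s)$,
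\begin{equation}\label{nash}
\|S(t,s)f\|\le C(t-s)^{-3/4}\|f\|_1,\qquad\|S(t,s)f\|_\infty\le C(t-s)^{-3/4}\|f\|,
\end{equation}
and
\begin{equation}\label{mom}
\int|x||S(t,s)f|\le\int|x||f|+C\|f\|_1\Bigl((t-s)^{\frac12}+(t-s)^{\frac14}\sup_{[s,t]}\|v\|\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
To prove uniqueness, let $f=0$, $\zeta(r)=\sqrt{1+r^2}-1$ and $F_\epsilon=g_\epsilon*F$. By convexity,
\[
\int\zeta(F_\epsilon(t))\le-\int_s^t\!\!\int\zeta'(F_\epsilon)\;g_\epsilon*(v\cdot\nabla F).
\]
Now $v\cdot\nabla F$ is integrable on $\R^3\times(s,t)$, and $\zeta'$ is bounded and continuous. So the right-hand side tends to $-\iint v\cdot\nabla\zeta(F)$ as $\epsilon\to0$. This vanishes because $\zeta(F)\in H^1$ for almost every time. Hence $F=0$.

For the mollified drifts $v_n=g_{1/n}*v$, existence, the energy inequality, positivity and the $L^1$-contraction are classical. So is \eqref{nash}, whose constant does not depend on the divergence-free drift \cite{Nash}. Its first half follows from the energy identity and $\|F\|^{10/3}\le C\|F\|_1^{4/3}\|\nabla F\|^2$, and its second half follows by duality.

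For \eqref{mom} we may take $f\ge0$. The function $\psi=(t-s+|x|^2)^{1/2}$, with $s,t$ fixed, satisfies $|\nabla\psi|\le1$ and $\Delta\psi\le3(t-s)^{-1/2}$. Thus
\[
\frac d{d\tau}\int\psi F(\tau)\le3(t-s)^{-1/2}\|f\|_1+C\|v(\tau)\|(\tau-s)^{-3/4}\|f\|_1,
\]
and we integrate over $(s,t)$.

The approximate solutions are bounded in the energy class and equicontinuous in time for the weak topology, and $v_n\to v$ in $L^2_{\rm loc}([0,\infty);L^2)$. By uniqueness they converge to $F$, weakly in $L^2$ at every time. The inequalities pass to the limit. Conservation of the integral follows by testing with a cutoff, since $vF$ is integrable.
\end{proof}

Since $\|v_n(t)\|\le\|v(t)\|$, the same limit argument shows that \emph{an estimate involving the drift only through $\|v(t)\|$ needs to be proved only for mollified drifts}. We use this below without further comment.

The next lemma is Nash's overlap estimate. We give the proof to show that it only needs the $L^2$-norm of the drift.

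\begin{lemma}\label{L2}
Let $K,R\ge1$. There is $\delta=\delta(K,R)\in(0,1)$ such that, if $\|v(t)\|\le K$ on $[1,4]$, $\int f=0$ and $\int|x||f|\le R\|f\|_1$, then
\[
\|S(4,1)f\|_1\le(1-\delta)\|f\|_1.
\]
\end{lemma}

\begin{proof}
The constants $R_1,a,c_1,A_1$ below depend only on $K$ and $R$. Normalize $\|f\|_1=2$, so that the positive and negative parts $f_\pm$ are probability densities. Let $F$ be one of the two functions $F_\pm(t)=S(t,1)f_\pm$, and let $\mu$ be the standard Gaussian measure, whose density is less than $1$.

For $t\in[2,4]$, Lemma~\ref{L1} gives $\|F(t)\|\le C$ and $\int|x|F(t)\le R_1$. Hence the ball $B=B(0,2R_1)$ carries mass at least $1/2$. With $a=1/(4|B|)$, the set $\{x\in B:F\ge a\}$ carries mass at least $1/4$. By the Cauchy--Schwarz inequality its Lebesgue measure is bounded below. Therefore $\mu(\{F(t)\ge a\})\ge c_1>0$.

For $0<\epsilon\le1$ let $H=\log(F+\epsilon)$ and $G(t)=\int H\,d\mu$. From $\partial_tH=\Delta H+|\nabla H|^2-v\cdot\nabla H$ we get
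\[
G'=\int\bigl(|\nabla H|^2+(x-v)\cdot\nabla H\bigr)d\mu\ge\frac12\int|\nabla H|^2d\mu-3-K^2.
\]
The Gaussian Poincar\'e inequality gives
\[
\int|\nabla H|^2d\mu\ge\int(H-G)^2d\mu\ge c_1(\log a-G)_+^2.
\]
So $Z=\log a-G$ satisfies $Z'\le-\frac{c_1}2Z_+^2+3+K^2$ on $[2,4]$. We compare $Z$ with the supersolution $2\sqrt{(3+K^2)/c_1}+4/(c_1(t-2))$, which is infinite at $t=2$. This bounds $G(4)$ from below, independently of $\epsilon$.

Since $H\le F$, we also have $\int H_+d\mu\le1$. Hence $\int H_-(4)\,d\mu\le A_1$, independently of $\epsilon$. By Chebyshev's inequality, $H(4)\ge-4A_1$ outside a set of $\mu$-measure at most $1/4$. Choose $\epsilon=\frac12e^{-4A_1}$. Then $F(4)\ge\epsilon$ outside this set.

It follows that $\min\{F_+(4),F_-(4)\}\ge\epsilon$ on a set of $\mu$-measure, and thus of Lebesgue measure, at least $1/2$. We conclude that
\[
\|S(4,1)f\|_1=2-2\int\min\{F_+(4),F_-(4)\}\le2-\epsilon.\qedhere
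\]
\end{proof}

\begin{proposition}\label{P}
Assume that $\|v(t)\|\le K(1+t)^{1/4}$ for all $t\ge0$, with $K\ge1$. There are $\gamma>0$ and $A$, depending only on $K$, such that the following holds for $0\le s\le t$.
\begin{enumerate}
\item[(i)] If $f\in L^1_1$, $\int f=0$ and $x_0\in\R^3$, then
\[
\|S(t,s)f\|_1\le A\Bigl(\frac{1+s}{1+t}\Bigr)^\gamma\int\Bigl(1+\frac{|x-x_0|}{\sqrt{1+s}}\Bigr)|f|\,dx.
\]
\item[(ii)] If $f\in L^1$ and $\int f=0$, then $\|S(t,s)f\|_1\to0$ as $t\to\infty$.
\item[(iii)] If $J\in L^1$ is a vector field with $\nabla\cdot J\in L^1$, then
\[
\|S(t,s)\nabla\cdot J\|_1\le A\Bigl(\frac{1+s}{1+t}\Bigr)^\gamma\Bigl(\|\nabla\cdot J\|_1+\frac{\|J\|_1}{\sqrt{1+s}}\Bigr).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The hypothesis is translation invariant, so we take $x_0=0$. Put $\lambda_k=2^k\sqrt{1+s}$, $t_k=\lambda_k^2-1$, $f_k=S(t_k,s)f$, and
\[
a_k=\|f_k\|_1,\qquad b_k=\lambda_k^{-1}\int|x||f_k|.
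\]
By Lemma~\ref{L1} there is $D=D(K)\ge1$ such that
\[
a_{k+1}\le a_k,\qquad b_{k+1}\le\tfrac12b_k+Da_k.
\]
Set $R=8D$. The rescaled drift $\lambda_kv(\lambda_kx,\lambda_k^2\tau-1)$ has $L^2$-norm at most $\sqrt2K$ for $\tau\in[1,4]$. So Lemma~\ref{L2}, with $\delta=\delta(\sqrt2K,R)$, gives $a_{k+1}\le(1-\delta)a_k$ whenever $b_k\le Ra_k$.

Let $\eta=\delta/(2D)$ and $N_k=a_k+\eta b_k$. If $b_k\le Ra_k$, then
\[
N_{k+1}\le(1-\tfrac\delta2)a_k+\tfrac\eta2b_k\le(1-\tfrac\delta2)N_k.
\]
If $b_k>Ra_k$, then $b_{k+1}\le\frac58b_k$, and so
\[
N_{k+1}\le N_k-\tfrac38\eta b_k\le\Bigl(1-\frac{3\eta R}{8(1+\eta R)}\Bigr)N_k.
\]
In both cases $N_{k+1}\le4^{-\gamma}N_k$ for some $\gamma=\gamma(K)>0$. This proves (i) at the times $t_k$. The $L^1$-contraction gives it at intermediate times.

(ii) This follows from (i), the $L^1$-contraction and density.

(iii) Let $f=\nabla\cdot J$ and $0<\epsilon<1$. Then
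\[
g_\epsilon*f=\int f(x_0)\,(g_\epsilon-g_{1+s})(\cdot-x_0)\,dx_0+\int J(x_0)\cdot\nabla g_{1+s}(\cdot-x_0)\,dx_0.
\]
Apply (i) to the zero-mean functions $(g_\epsilon-g_{1+s})(\cdot-x_0)$ and $\partial_jg_{1+s}(\cdot-x_0)$. Their weighted norms in (i) are at most $C$ and $C(1+s)^{-1/2}$, respectively. Now integrate in $x_0$ and let $\epsilon\to0$.
\end{proof}

\section{Weak solutions: preliminary lemmata}\label{s4}

Let $(\theta,u)$ be any weak solution, and let $S$ be associated with the drift $u$. By uniqueness in Lemma~\ref{L1}, $\theta(t)=S(t,s)\theta(s)$. In particular $\|\theta(t)\|$ is nonincreasing. We will express all our estimates through
\[
M(t)=\|u_0\|+\int_0^t\|\theta(s)\|\,ds.
\]
The function $N(t)=\|u_0\|^2+2\int_0^t\|u\|\|\theta\|$ dominates the left-hand side of \eqref{SEI} with $s=0$. Hence $N'\le2\|\theta\|\sqrt N$, and so $N\le M^2$. This gives
\begin{equation}\label{M}
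\|u(t)\|^2+2\int_0^t\|\nabla u\|^2\le M(t)^2,\qquad\int_0^t\|u\|\|\theta\|\le M(t)^2,\qquad t\|\theta(t)\|\le M(t).
\end{equation}

Weak solutions satisfy Duhamel's formula. As in \cite{Weng,BM}, we insert the formula for $\theta$ into the one for $u$. We obtain
\begin{equation}\label{duh}
\theta=\theta^{\rm lin}+w,\qquad u=u^{\rm lin}+y+z,
\end{equation}
where
\begin{align*}
w(t)&=-\int_0^te^{(t-s)\Delta}\nabla\cdot(u\theta)\,ds,\\
y(t)&=-\int_0^t(t-s)e^{(t-s)\Delta}\P\bigl(\nabla\cdot(u\theta)\,e_3\bigr)ds,\\
z(t)&=-\int_0^te^{(t-s)\Delta}\P\nabla\cdot(u\otimes u)\,ds.
\end{align*}
We denote by $w^\sharp$ and $y^\sharp$ the parts of the first two integrals over $(t/2,t)$. The field
\[
u^{S}(t):=u(t)-z(t)=e^{t\Delta}u_0+\int_0^te^{(t-s)\Delta}\P(\theta e_3)\,ds
\]
solves the Stokes system with force $\theta e_3$. Since $\|\theta\|$ is nonincreasing,
\begin{equation}\label{uS}
\|u^S(t)\|_\infty\le Ct^{-3/4}\|u_0\|+C\int_0^t(t-s)^{-3/4}\|\theta(s)\|\,ds\le Ct^{-3/4}M(t).
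\end{equation}

\begin{lemma}\label{L3}
For all $t>0$,
\begin{align}
t\|w^\sharp(t)\|+\|y^\sharp(t)\|&\le Ct^{3/4}M(t)\|\theta(t/4)\|,\label{e1}\\
\|z(t)\|&\le Ct^{-3/4}M(t)\Bigl(\int_0^t\|u\|^2\Bigr)^{1/2},\label{e2}\\
t\|w(t)\|+\|y(t)\|+\|z(t)\|&\le Ct^{-1/4}M(t)^2.\label{e3}
\end{align}
\end{lemma}

\begin{proof}
For $s\in(t/2,t)$, \eqref{nash} gives $\|u\theta(s)\|\le CM(t)t^{-3/4}\|\theta(t/4)\|$. The operator $e^{\tau\Delta}\nabla$ has norm at most $C\tau^{-1/2}$ on $L^2$, and \eqref{e1} follows. Its norm from $L^1$ to $L^2$ is at most $C\tau^{-5/4}$, so
\[
t\|w-w^\sharp\|+\|y-y^\sharp\|\le Ct^{-1/4}\int_0^{t/2}\|u\|\|\theta\|.
\]
By \eqref{M}, estimate \eqref{e3} will therefore follow from \eqref{e2}.

On compact subintervals of $(0,\infty)$ the field $u^S$ is bounded, and $\partial_tu^S$ and $\Delta u^S$ are square integrable. So $u^S$ is an admissible test function for $u$. Combine the resulting identity with \eqref{SEI} and with the energy equality for $u^S$. The forces cancel and, for almost every $s\in(0,t)$,
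\[
\|z(t)\|^2+2\int_s^t\|\nabla z\|^2\le\|z(s)\|^2+2\int_s^t\!\!\int(u\cdot\nabla z)\cdot u^S.
\]
Let $I=\int_0^t\|u\|^2$. By \eqref{uS} and Young's inequality, for almost every $s\in(t/2,t)$,
\[
\|z(t)\|^2+\int_s^t\|\nabla z\|^2\le\|z(s)\|^2+Ct^{-3/2}M(t)^2I.
\]
Multiply by $3\sigma^2$, where $\sigma=s-t/2$, and integrate over $s\in(t/2,t)$:
\[
\Bigl(\frac t2\Bigr)^3\|z(t)\|^2\le\int_{t/2}^t\bigl(3\sigma^2\|z(s)\|^2-\sigma^3\|\nabla z(s)\|^2\bigr)ds+Ct^{3/2}M(t)^2I.
\]
We now split the frequencies as in \cite{Sch,Wie}. Since $|\widehat z(\xi,s)|\le C|\xi|I$, the integrand is at most
\[
C\sigma^2\int_{|\xi|^2\le3/\sigma}|\widehat z(\xi,s)|^2d\xi\le C\sigma^{-1/2}I^2.
\]
Thus $\|z(t)\|^2\le Ct^{-5/2}I^2+Ct^{-3/2}M(t)^2I$. As $I\le tM(t)^2$, this proves \eqref{e2}.
\end{proof}

The next estimate is a form of the $L^1_tL^\infty_x$ bound for Leray solutions \cite{FGT}.

\begin{lemma}\label{L4}
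We have $\int_0^t\|u(s)\|_\infty\,ds\le Ct^{1/4}M(t)+CM(t)^2$.
\end{lemma}

\begin{proof}
The contribution of $u^S$ is controlled by \eqref{uS}. For $z$ we use $\|z\|_\infty\le\|\widehat z\|_1$ and integrate the heat factor in time:
\[
\int_0^t\|z\|_\infty\le C\int_0^t\!\!\iint\frac{|\widehat u(\xi,s)||\widehat u(\xi',s)|}{|\xi+\xi'|}\,d\xi\,d\xi'\,ds\le C\int_0^t\|\nabla u\|^2.
\]
The last step is Schur's test for the kernel $(|\xi||\xi+\xi'||\xi'|)^{-1}$, with the test function $|\xi|^{-3/2}$. We conclude by \eqref{M}.
\end{proof}

\section{Growth of weak solutions}\label{s5}

In this section $\theta_0\in L^1\cap L^2$. By \eqref{nash} we have $M(t)\le\|u_0\|+C\|\theta_0\|_1t^{1/4}$, so Proposition~\ref{P} applies to the drift $u$. Write
\[
\theta(t)=m\,S(t,0)g_1+S(t,0)(\theta_0-mg_1).
\]
The first term has $L^1$-norm $|m|$, and the second tends to zero in $L^1$. Hence $\|\theta(t)\|_1\to|m|$. Applying \eqref{nash} from time $t/2$, and then integrating in time, we obtain
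\begin{equation}\label{forget}
\limsup_{t\to\infty}\Bigl(t^{3/4}\|\theta(t)\|+t^{3/2}\|\theta(t)\|_\infty+t^{-1/4}M(t)\Bigr)\le C|m|.
\end{equation}
In particular $\ell_+\le C|m|$.

The next lemma says that, in an averaged sense, every weak solution has the far-field profile $m\,t\,\nabla E_{x_3}$. For small strong solutions this profile was found in \cite[Theorem~2.6]{BS}.

\begin{lemma}\label{L5}
Let $\varphi\in C_0^\infty(\R^3\setminus\{0\})$ be a vector field. There is $C_\varphi\ge1$, depending only on $\varphi$, such that for all $R\ge1$
\[
\limsup_{t\to\infty}\biggl|\frac1t\int u(x,t)\cdot\varphi\Bigl(\frac x{R\sqrt t}\Bigr)dx-m\int\varphi\cdot\nabla E_{x_3}\biggr|\le\frac{C_\varphi|m|(1+\ell_+)}R.
\]
\end{lemma}

\begin{proof}
Let $L=R\sqrt t$, $\varphi_L=\varphi(\cdot/L)$ and $\Phi=\P\varphi$. Both $\Phi$ and $\nabla\Phi$ are bounded and continuous, and $\Phi_3(0)=\int\varphi\cdot\nabla E_{x_3}$. We pair each term of \eqref{duh} with $\varphi_L$.

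First, $|\langle e^{t\Delta}u_0,\varphi_L\rangle|\le\|u_0\|\|\varphi\|L^{3/2}=o(t)$. Next, by dominated convergence,
\[
\langle e^{t\Delta}\P(\theta_0e_3),\varphi_L\rangle=\int\theta_0(x)\,(e^{R^{-2}\Delta}\Phi_3)(x/L)\,dx\longrightarrow m\,(e^{R^{-2}\Delta}\Phi_3)(0).
\]
This limit differs from $m\Phi_3(0)$ by at most $C|m|\|\nabla\Phi\|_\infty/R$.

Finally, moving all the operators onto $\varphi_L$ gives
\[
\frac1t|\langle y+z,\varphi_L\rangle|\le\frac{C\|\nabla\Phi\|_\infty}R\Bigl(t^{-1/2}\int_0^t\|u\|\|\theta\|+t^{-3/2}\int_0^t\|u\|^2\Bigr).
\]
By \eqref{forget}, the upper limit of the bracket is at most $C(|m|\ell_++\ell_+^2)\le C|m|\ell_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}, part (a)]
For the lower bound we may assume $m\ne0$. Fix $\varphi$ supported in $\{1<|x|<2\}$ with $\int\varphi\cdot\nabla E_{x_3}=1$. Take $R=2C_\varphi(1+\ell_+)$ and $L=R\sqrt t$. For large $t$, Lemma~\ref{L5} and H\"older's inequality give
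\begin{equation}\label{test}
\tfrac13|m|\,t\le|\langle u(t),\varphi_L\rangle|\le CL^{3-\frac3p-r}\|u(t)\|_{L^p_r}\qquad(1\le p\le\infty,\ r\ge0).
\end{equation}
The choice $p=2$, $r=0$ completes the proof of \eqref{main}.

We have $\|e^{t\Delta}\theta_0-mg_t\|=o(t^{-3/4})$, so $\|u^{\rm lin}(t)-mt\,\P(g_te_3)\|=o(t^{1/4})$. Plancherel's theorem gives $\|t\,\P(g_te_3)\|=c_0t^{1/4}$. By \eqref{e3} and \eqref{forget}, $\limsup t^{-1/4}\|y+z\|\le Cm^2$. Hence $|\ell_\pm-c_0|m||\le Cm^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}, part (a)]
The lower bound \eqref{low} is \eqref{test}.

Let $1<p<3/2$ and $\kappa=\frac32(1-\frac1p)<\frac12$. The kernels of $e^{t\Delta}\P$ and $e^{t\Delta}\P\nabla$ have $L^p$-norms at most $At^{-\kappa}$ and $At^{-\frac12-\kappa}$. Thus, for $t\ge1$,
\[
\|u(t)-e^{t\Delta}u_0\|_p\le A\int_0^t\bigl((t-s)^{-\kappa}\|\theta_0\|_1+(t-s)^{-\frac12-\kappa}M(t)^2\bigr)ds\le At^{1-\kappa}.
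\]
The same bound holds for $p=2$ by \eqref{M}, and so for $1<p\le2$ by interpolation. Since $1-\kappa=\frac12(\frac3p-1)>0$ and $\|e^{t\Delta}u_0\|_p\le\|u_0\|_p$, we get \eqref{up1}.

For $p=\infty$, \eqref{up2} is Lemma~\ref{L4}. For $2<p<\infty$ use $\|u\|_p\le\|u\|^{2/p}\|u\|_\infty^{1-2/p}$ and Jensen's inequality.
\end{proof}

\section{Decay of weak solutions with zero-mean temperature}\label{s6}

\begin{proof}[Proof of Theorem~\ref{T2}]
Here $A$ depends only on $\alpha$, $A_0$ and $\|u_0\|$. By \eqref{e3}, estimate \eqref{lin} follows once we know that $M\le A\omega_\alpha$.

Let $h=e^{t\Delta}\theta_0$. The function $w=\theta-h$ solves $\partial_tw+u\cdot\nabla w-\Delta w=-\nabla\cdot(uh)$ with $w(0)=0$. Therefore
\begin{equation}\label{wS}
w(t)=-\int_0^tS(t,s)\nabla\cdot(uh)(s)\,ds.
\end{equation}
As explained after Lemma~\ref{L1}, we use this formula for mollified drifts and pass to the limit in the resulting bounds. Let $k(s)=s^{-1/2}(1+s)^{-\alpha}$. Since $\|\nabla h(s)\|\le Cs^{-1/2}\|h(s/2)\|$, we have
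\begin{equation}\label{src}
\|\nabla\cdot(uh)(s)\|_1+(1+s)^{-1/2}\|uh(s)\|_1\le Ak(s)M(s).
\end{equation}

\emph{Step 1: a scale-invariant bound.} By \eqref{nash}, \eqref{wS} and \eqref{src},
\[
\|w(t)\|\le A\int_0^t(t-s)^{-3/4}k(s)M(s)\,ds.
\]
Add the bound on $h$ and integrate in time. We get
\[
\frac{M(t)}{(1+t)^{1/4}}\le A+A\int_0^tk(s)(1+s)^{1/4}\,\frac{M(s)}{(1+s)^{1/4}}\,ds.
\]
As $\alpha>3/4$, the function $k(s)(1+s)^{1/4}$ is integrable on $(0,\infty)$. Gronwall's lemma gives $\|u(t)\|\le M(t)\le K(1+t)^{1/4}$, with $K=K(\alpha,A_0,\|u_0\|)\ge1$.

\emph{Step 2: a gain from cancellation.} Proposition~\ref{P} now applies. Decreasing its exponent, we may assume $0<\gamma<\min\{\alpha-\frac34,\frac14\}$. Use part (iii) between the times $s$ and $(s+t)/2$, and \eqref{nash} between $(s+t)/2$ and $t$. For $t\ge1$ this yields
\[
\|w(t)\|\le A(1+t)^{-\gamma}\int_0^t(t-s)^{-3/4}s^{-1/2}(1+s)^{\frac14+\gamma-\alpha}\,ds\le At^{-\frac34-\gamma},
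\]
because $\frac14+\gamma-\alpha<-\frac12$. Hence $M(t)\le A(1+t)^{\frac14-\gamma}$.

\emph{Step 3: the final bound.} By \eqref{e3} and Step 2, for $t\ge1$,
\[
M'(t)\le\|h(t)\|+Ct^{-5/4}M(t)^2\le A_0(1+t)^{-\alpha}+At^{-1-\gamma}M(t).
\]
Since $t^{-1-\gamma}$ is integrable on $(1,\infty)$, Gronwall's lemma gives $M\le A\omega_\alpha$. This proves \eqref{lin}.

For $t\ge1$ we have $t^{-1/4}\omega_\alpha(t)^2\le At^{1-\alpha_*}$, and \eqref{wieg} follows from \eqref{lin}. For $t\le1$ it follows from $\|\theta(t)\|\le A_0$ and \eqref{M}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}, part (b)]
Since $|\widehat\theta_0(\xi)|\le|\xi|\|\theta_0\|_{L^1_1}$, Theorem~\ref{T2} applies with $\alpha=5/4$ and $A_0=C(\|\theta_0\|+\|\theta_0\|_{L^1_1})$. This gives \eqref{dec}. It follows that $M$ is bounded and that $\|u(t)\|\to0$. By \eqref{M}, $u\theta$ is integrable on $\R^3\times(0,\infty)$. Call its integral $b$.

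The profile is now obtained as for Navier--Stokes \cite{FM}. By \eqref{e1} and \eqref{e2},
\[
t\|w^\sharp\|+\|y^\sharp\|+\|z\|=o(t^{-1/4}).
\]
For $j=0,1$ set
\[
w_j(t)=-\int_0^{t/2}\!\!\int(1-s/t)^j\,\nabla g_{t-s}(\cdot-x')\cdot(u\theta)(x',s)\,dx'\,ds,
\]
so that $w-w^\sharp=w_0$ and $y-y^\sharp=t\,\P(w_1e_3)$. The quantity
\[
t^{5/4}\bigl\|(1-s/t)^j\nabla g_{t-s}(\cdot-x')-\nabla g_t\bigr\|
\]
is bounded for $s\le t/2$. By scaling, it tends to zero as $t\to\infty$ for fixed $(x',s)$. Dominated convergence gives $\|w_j+b\cdot\nabla g_t\|=o(t^{-5/4})$.

Finally, $\widehat\theta_0$ is of class $C^1$ and vanishes at the origin. By Plancherel's theorem, $\|e^{t\Delta}\theta_0+(\int x\theta_0)\cdot\nabla g_t\|=o(t^{-5/4})$. Inserting these expansions in \eqref{duh} gives \eqref{prof}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}, part (b)]
For $u_0\in L^{3/2}$ we have $\|e^{t\Delta}u_0\|=o(t^{-1/4})$, by density. The mean of $(1-\xi_3^2)(d\cdot\xi)^2$ over the unit sphere is $\frac2{15}(2d_1^2+2d_2^2+d_3^2)$, and $\|\nabla g_t\|^2=\frac34(8\pi)^{-3/2}t^{-5/2}$. So \eqref{const} follows from \eqref{prof} and Plancherel's theorem.

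Letting $t\to\infty$ in \eqref{SEI} with $s=0$, we find
\[
d_3\ge\int x_3\theta_0-\frac12\|u_0\|^2+\int_0^\infty\|\nabla u\|^2.
\]
If the last integral vanishes, then $u=0$ and $\P(\theta e_3)=0$. This means $(\xi_1^2+\xi_2^2)\widehat\theta=0$, and hence $\theta=0$. So $d_3>0$ under the stated conditions.
\end{proof}

\section{Self-similar solutions and their stability}\label{s7}

\begin{proof}[Proof of Theorem~\ref{T3}, part (a)]
Given $W\in\Hs$, consider the drift $v(x,t)=t^{-1/2}W(x/\sqrt t)$. It satisfies $\|v(t)\|=t^{1/4}\|W\|$ and $\|v(t)\|_3=\|W\|_3$.

\emph{Step 1: the temperature.} For $\lambda\ge1$ let $T_\lambda f=\lambda^3(S(\lambda^2,1)f)(\lambda\,\cdot)$. By scaling and uniqueness, $T_\lambda T_{\lambda'}=T_{\lambda\lambda'}$. By \eqref{mom}, the probability densities $T_\lambda g_1$ are bounded in $L^1_1$ by $C(1+\|W\|)$. So Proposition~\ref{P}(i) gives
\[
\|T_{\lambda\lambda'}g_1-T_\lambda g_1\|_1=\|T_\lambda(T_{\lambda'}g_1-g_1)\|_1\le A\lambda^{-2\gamma}\qquad(\lambda,\lambda'\ge1).
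\]
Hence $T_\lambda g_1$ converges in $L^1$ to a probability density $\rho_W$. This density is fixed by every $T_\lambda$, and $\|\rho_W\|_{L^1_1}\le C(1+\|W\|)$. By Proposition~\ref{P}(ii), it is the only common fixed point in $L^1$ with integral $1$.

The function $\bar\rho=t^{-3/2}\rho_W(x/\sqrt t)$ solves the equation in \eqref{TD} for $t>1$, and by scaling for all $t>0$. From \eqref{nash} and the energy inequality of Lemma~\ref{L1} we get $\|\rho_W\|_{H^1}\le C$, with $C$ independent of $W$.

\emph{Step 2: the velocity.} Consider the linear problem
\[
\partial_t\bar u-\Delta\bar u+\P(v\cdot\nabla\bar u)=m\,\P(\bar\rho e_3),\qquad\bar u(0)=0.
\]
The force lies in $L^1(0,T;L^2)$. Since $v\in L^\infty(0,\infty;L^3)$, the transport term defines a skew-symmetric form on $\Hs$, bounded uniformly in time. The standard variational theory \cite[Chapter~III]{Tem} gives a unique divergence-free solution in the energy class, and this solution satisfies the energy equality. By uniqueness it has the form $t^{-1/2}U(x/\sqrt t)$. The energy equality then reads
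\begin{equation}\label{bal}
\|\nabla U\|^2+\tfrac14\|U\|^2=m\int\rho_WU_3.
\end{equation}
Thus $\|U\|_{H^1}\le C_1|m|$ for an absolute constant $C_1$. We write $U=\Lambda(W)$.

\emph{Step 3: the fixed point.} The map $\Lambda$ sends the ball $\mathcal K=\{W\in\Hs:\|W\|_{H^1}\le C_1|m|\}$ into itself. This ball is convex, and it is compact and metrizable in the weak topology.

Let $W_n\rightharpoonup W$ in $\mathcal K$. Along a subsequence, $\rho_{W_n}\rightharpoonup\rho$ and $\Lambda(W_n)\rightharpoonup U$ in $H^1$, and all three sequences converge strongly in $L^2_{\rm loc}$. The uniform bound in $L^1_1$ shows that $\rho$ is a probability density. We can pass to the limit in both equations in the sense of distributions, and the limits lie in the classes where uniqueness holds. Hence $\rho=\rho_W$ and $U=\Lambda(W)$.

So $\Lambda$ is weakly continuous, and by the Schauder--Tychonoff theorem it has a fixed point $U$. We take $\Theta=m\rho_U$.
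\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}, part (b)]
Let $(\bar\theta,\bar u)$ be given by part (a). Set $\tilde\theta=\theta-\bar\theta$, $\tilde u=u-\bar u$, and
\[
X=\limsup_{t\to\infty}t^{3/4}\|\tilde\theta(t)\|,\qquad Y=\limsup_{t\to\infty}t^{-1/4}\|\tilde u(t)\|.
\]
Both are finite by \eqref{forget}. We will use $\|\bar u(t)\|\le C|m|t^{1/4}$ and $\|\bar u(t)\|_6\le C|m|t^{-1/4}$.

Since $\bar\theta(t)$ tends to $m$ times the Dirac mass as $t\to0$, Duhamel's formula gives
\[
\tilde\theta(t)=e^{t\Delta}\theta_0-mg_t-\int_0^te^{(t-s)\Delta}\nabla\cdot(\tilde u\theta+\bar u\tilde\theta)\,ds.
\]
Therefore
\begin{align*}
\|\tilde\theta(t)\|\le{}&o(t^{-3/4})+Ct^{-5/4}\int_0^{t/2}\bigl(\|\tilde u\|\|\theta\|+\|\bar u\|\|\tilde\theta\|\bigr)ds\\
&+C\int_{t/2}^t\bigl((t-s)^{-1/2}\|\tilde u\|\|\theta\|_\infty+(t-s)^{-3/4}\|\bar u\|_6\|\tilde\theta\|\bigr)ds.
\end{align*}
By \eqref{forget}, this implies $X\le C|m|(X+Y)$.

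Next, $\bar u\in L^4_{\rm loc}((0,\infty);L^6)$. The inequality underlying weak-strong uniqueness \cite{Ser} therefore holds: for almost every $s>0$ and all $t>s$,
\[
\|\tilde u(t)\|^2+2\int_s^t\|\nabla\tilde u\|^2\le\|\tilde u(s)\|^2+2\int_s^t\!\!\int\bigl((\tilde u\cdot\nabla\tilde u)\cdot\bar u+\tilde\theta\tilde u_3\bigr).
\]
We bound the trilinear term by
\[
\Bigl|\int(\tilde u\cdot\nabla\tilde u)\cdot\bar u\Bigr|\le C\|\bar u\|_6\|\tilde u\|^{1/2}\|\nabla\tilde u\|^{3/2}\le\|\nabla\tilde u\|^2+C\|\bar u\|_6^4\|\tilde u\|^2,
\]
and obtain
\[
\|\tilde u(t)\|^2\le\|\tilde u(s)\|^2+\int_s^t\bigl(Cm^4\tau^{-1}\|\tilde u\|^2+2\|\tilde\theta\|\|\tilde u\|\bigr)d\tau.
\]
Fix $s$, divide by $t^{1/2}$ and let $t\to\infty$. This gives $Y^2\le Cm^4Y^2+4XY$. If $m_*$ is small, we deduce first that $Y\le8X$ and then that $X=Y=0$. This is \eqref{conv}.

Any other solution \eqref{ss} of mass $m$, shifted by one unit of time, is a weak solution. By \eqref{conv} it has the same profiles. This proves uniqueness.

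It remains to prove the $L^\infty$ bound. Let $u_\lambda=\lambda u(\lambda x,\lambda^2t)$ and $\theta_\lambda=\lambda^3\theta(\lambda x,\lambda^2t)$. For large $\lambda$, \eqref{M} and \eqref{forget} give $\|\theta_\lambda\|\le Cm_*$ on $[1,4]$. They also provide a time $s\in(1,2)$, admissible in \eqref{SEI}, with $\|u_\lambda(s)\|_{H^1}\le Cm_*$.

If $m_*$ is small, the Navier--Stokes system with force $\theta_\lambda e_3$ and datum $u_\lambda(s)$ has a strong solution on $[s,4]$, bounded by $1$ in $H^1$ \cite[Chapter~III]{Tem}. It equals $u_\lambda$ by weak-strong uniqueness. Starting from the resulting $L^6$ bound, Duhamel's formula bounds $u_\lambda$ in $L^{12}$ on $[3,4]$. A second application gives $\|u_\lambda(4)\|_\infty\le C$. Scaling back completes the proof.
\end{proof}

\section{Additional remarks and comments}\label{s8}

\begin{remark}[on the definition of weak solution]\label{exist}
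Inequality \eqref{SEI} is the usual strong energy inequality, and Leray's construction \cite{Ler} provides it. Mollify the convecting velocity in both equations. The localized energy identity for the approximate temperatures $\theta^n$ shows that their $L^2$ tails are uniformly small, so a subsequence converges strongly in $L^2(0,T;L^2)$. Then $\P(\theta^ne_3)$ is a strongly convergent external force. Leray's tail estimate gives, along a subsequence, strong $L^2$ convergence of the velocities at almost every time, and \eqref{SEI} follows.
\end{remark}

\begin{remark}[on Theorem~\ref{T2}]\label{sharp}
Let $m\ne0$ and let $(\Theta,U)$ be given by Theorem~\ref{T3}(a). Test the equation $\Delta\Theta+\frac12\nabla\cdot(x\Theta)=\nabla\cdot(U\Theta)$ against truncations of $x_3$, and use \eqref{bal}. This gives
\[
\int x_3\Theta=2\int\Theta U_3=2\|\nabla U\|^2+\tfrac12\|U\|^2>0,
\]
so $\Theta\ne mg_1$. The weak solution $(\bar\theta,\bar u)(\cdot,t+1)$ satisfies the decay hypothesis of Theorem~\ref{T2} with $\alpha=3/4$. For this solution, $\theta-\theta^{\rm lin}$ and $\theta^{\rm lin}$ are both of exact order $t^{-3/4}$ in $L^2$.
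\end{remark}

\begin{remark}[on large masses]
For $|m|>m_*$ we have determined the order of growth of the energy, but we do not know whether $\ell_-=\ell_+$, or whether \eqref{conv} holds. Such convergence would in particular require the uniqueness of large self-similar solutions. We do not know the sharp dependence on large $m$ either: for $|m|\ge1$, \eqref{main} gives $c|m|^{2/5}\le\ell_+\le C|m|$. Removing the time average from \eqref{up2} for $p>3$ and all $m$ would amount to a regularity theorem at large times for flows that never become small. Finally, the weighted upper bounds and the pointwise expansions that \cite{BS} proves for small strong solutions are not extended here to large data.
\end{remark}

\end{document}
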